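\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbb W_2}
\newcommand{\cE}{\mathcal E}
\newcommand{\bV}{\mathbf V}
\newcommand{\bF}{\mathbf F}
\newcommand{\uH}{\underline H}
\newcommand{\eps}{\varepsilon}

\title{An Eyring--Kramers law for the first collision-time of two self-stabilizing diffusions, without synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jabir and Tugaut found the exponential order of the first collision-time of two self-stabilizing diffusions, under a synchronization condition that makes the effective potentials convex. For gradient dynamics with non-degenerate wells, we remove this condition and obtain sharp asymptotics. The collision-time is asymptotically exponentially distributed, its order is given by a mountain-pass height, and its prefactor contains a term due to the nonlinearity. In place of convexity, we assume that no well at least as deep as the initial one can be reached at or below the pass. The same results hold for exit-times, which answers questions of Aleksian and Tugaut. For a one-dimensional double well with quadratic attraction, we find the exponent for every interaction strength. We also show that the assumption on the wells cannot be dropped: without it, the collision-time can be asymptotically deterministic.
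\end{abstract}

\noindent{\bf Key words:} Noise-induced collisions; McKean--Vlasov diffusions; Eyring--Kramers formula.

\noindent{\bf 2020 AMS subject classifications:} Primary: 60H10. Secondary: 60J60, 60K35.

\section{Introduction}

\subsection{Setting}

We consider two independent self-stabilizing diffusions in $\R^d$,
\begin{equation}\label{MV}
dX_t=\sigma\,dB_t-(\nabla V+\nabla F*\mu^X_t)(X_t)\,dt,\qquad
dY_t=\sigma\,d\widetilde B_t-(\nabla V+\nabla F*\mu^Y_t)(Y_t)\,dt,
\end{equation}
where $X_0=x_1$, $Y_0=x_2$, and $\mu^X_t,\mu^Y_t$ are the laws of $X_t,Y_t$. Their particle approximations $(X^{i,N})_{i\le N}$ and $(Y^{i,N})_{i\le N}$ have the same starting points and independent noises, and each law is replaced by the corresponding empirical measure. We put
\[h:=\sigma^2/2,\]
write $\phi_t$ for the flow of $-\nabla V$, and make the following assumptions.

\smallskip\noindent
$(\mathbf A)$-$(i)$ $V$ is $\mathcal C^3$, $\nabla^2V$ is bounded below, $\nabla V$ has polynomial growth, and $x\cdot\nabla V(x)\ge c|x|^2-C$.

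\noindent
$(\mathbf A)$-$(ii)$ $F$ is even and $\mathcal C^3$, $F(0)=0$, and its derivatives up to order three have polynomial growth. It is the sum of a convex function and a function $G$ with bounded first and second derivatives.

\noindent
$(\mathbf A)$-$(iii)$ $\lambda_1\ne\lambda_2$ are critical points of $V$ at which $\nabla^2V$ and $\nabla^2V+\nabla^2F(0)$ are positive definite.

\noindent
$(\mathbf A)$-$(iv)$ $\phi_t(x_k)\to\lambda_k$ as $t\to\infty$, for $k=1,2$.

\noindent
$(\mathbf A)$-$(v)$ The equations \eqref{MV} have unique strong solutions, and each moment is bounded uniformly in $t\ge0$ and in small $\sigma$.

\smallskip
The potential $V$ may have other wells, and $F$ may be repulsive. Assumption $(v)$ is automatic when $F=\frac\alpha2|x|^2+G$ with $\alpha\ge0$. Indeed, the drift is then one-sided Lipschitz in space and Lipschitz in the measure, and It\^o's formula for $|X_t|^{2p}$ bounds the moments. Assumption $(v)$ also holds for the polynomial interactions of \cite[Section 1.2]{JT26}.

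For $\eps<\eps_0:=\frac12\inf_t|\phi_t(x_1)-\phi_t(x_2)|$, the first collision-time is
\[C_\eps(\sigma):=\inf\{t\ge0:(X_t,Y_t)\in\triangle_\eps\},\qquad \triangle_\eps:=\{(x,y):|x-y|\le2\eps\}.\]
We define $C^i_{\eps,N}(\sigma)$ in the same way from $(X^{i,N},Y^{i,N})$. When $d=1$ we order the wells so that $\lambda_1<\lambda_2$ and take $\triangle_\eps=\{y-x\le2\eps\}$. This does not change the collision-times, and true collisions ($\eps=0$) are then allowed.

\subsection{First collision-times viewed as crossings of a mountain pass}

While the two laws stay near $\delta_{\lambda_1}$ and $\delta_{\lambda_2}$, the diffusions move in the effective potentials
\[\Psi_k(x):=V(x)-V(\lambda_k)+F(x-\lambda_k).\]
Jabir and Tugaut \cite{JT} treat a double well with $F=\frac\alpha2|x|^2$, under the \emph{synchronization} condition that $\nabla^2V+\alpha I$ is uniformly positive definite. Their main result \cite[Theorem 1.3]{JT} says that, as $\sigma\to0$ and then $\eps\to0$, $h\log C_\eps(\sigma)$ tends in probability to $\min(\Psi_1+\Psi_2)$, and the collision occurs near the minimizer. Their expanded version \cite{JT26} allows non-gradient confinement, polynomial interactions and multiplicative noise. It still assumes synchronization and works on the logarithmic scale. Both papers leave the weakening of synchronization open; see \cite[Section 1.5]{JT} and \cite[Section 1.1]{JT26}.

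These papers build on the exit problem for self-stabilizing diffusions, solved for convex potentials in \cite{HIP} and in a double well in \cite{Tu}. Repulsive interactions were treated in \cite{CD}. Aleksian and Tugaut \cite{AT} removed convexity for the exit from a domain attracted to a single well, and Aleksian and Villeneuve \cite{AV} extended this to more general coefficients. All these results are logarithmic.

For linear diffusions, exponential limit laws and prefactors are classical \cite{Day,BEGK,HN}. For self-stabilizing diffusions both are listed as open in \cite[Section 2.5]{AT}, the exponential law even for convex potentials. The exponential law of Monmarch\'e \cite{Mo} concerns a different regime, that of a large number of particles.

We regard $Z=(X,Y)$ as a single self-stabilizing diffusion in $\R^n$, $n=2d$, with potentials $\bV(x,y)=V(x)+V(y)$ and $\bF(x,y)=F(x)+F(y)$. Put
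\[a:=(\lambda_1,\lambda_2),\qquad U(z):=\bV(z)-\bV(a)+\bF(z-a),\qquad A:=\nabla^2\bV(a),\qquad Q:=\nabla^2U(a),\]
so that $U(x,y)=\Psi_1(x)+\Psi_2(y)$. For $H>0$, let $D_H$ be the connected component of $\{U<H\}$ containing $a$. It is bounded. The \emph{collision height} and the \emph{trap height} are
\[\uH_\eps:=\inf\{H:D_H\cap\triangle_\eps\ne\emptyset\},\qquad L:=\sup\{H:U>0\text{ on }D_H\setminus\{a\}\}\in(0,\infty].\]
We also set $\mathcal M_\eps:=\triangle_\eps\cap\bigcap_{H>\uH_\eps}\overline{D_H}$.

The law of $Z$ is not exactly a Dirac mass, and this affects the prefactor through
\begin{equation}\label{R}
\begin{aligned}
\beta&:=-\tfrac12A^{-1}\,\nabla\big(\operatorname{tr}(Q^{-1}\nabla^2\bV)\big)(a),\\
R(z)&:=-\beta\cdot\nabla\bF(z-a)+\tfrac12\operatorname{tr}\big(Q^{-1}[\nabla^2\bF(z-a)-\nabla^2\bF(0)]\big).
\end{aligned}
\end{equation}
In dimension one, $\beta$ is the first-order shift of the stationary mean found in \cite{HT}. Let $\B_r$ be the open ball of centre $a$ and radius $r$. For a sufficiently small fixed $r$, define the \emph{collision rate}
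\begin{equation}\label{Lambda}
\Lambda_\eps(\sigma):=\frac{\sqrt{\det Q}}{(2\pi h)^{n/2}}\,\inf\Big\{h\int|\nabla f|^2e^{-U/h-R}\,dz:\ f\text{ Lipschitz},\ f|_{\B_r}=1,\ f|_{\triangle_\eps}=0\Big\}.
\end{equation}

\subsection{Main results}

In the first theorem the radius may shrink with the noise.

\begin{thm}\label{main1}
Let $\eps=\eps(\sigma)\to\bar\eps\in[0,\eps_0)$ as $\sigma\to0$, with $h\log\eps\to0$ if $d\ge2$, and write $\uH=\uH_{\bar\eps}$.
\begin{enumerate}
\item[(a)] If $\uH<L$, then $h\log\Lambda_\eps(\sigma)\to-\uH$ and
\[\lim_{\sigma\to0}\PP\{\Lambda_\eps(\sigma)\,C_\eps(\sigma)>t\}=e^{-t},\qquad t\ge0.\]
Moreover, $\operatorname{dist}(Z_{C_\eps(\sigma)},\mathcal M_{\bar\eps})\to0$ in probability.
\item[(b)] If $\eps$ is fixed and $a$ is the only critical point of $U$, then $\Lambda_\eps(\sigma)\,\EE[C_\eps(\sigma)]\to1$.
\item[(c)] In all cases, $\PP\{h\log C_\eps(\sigma)>\min(\uH,L)-\delta\}\to1$ for every $\delta>0$.
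\end{enumerate}
\end{thm}

To evaluate the rate, fix $\eps$ and let $\Omega=D_{\uH_\eps}$. We call $p\in\partial\Omega$ a \emph{gate} in either of the following cases.
\begin{itemize}
\item \emph{Contact gate:} $p\in\partial\triangle_\eps$, $\nabla U(p)\neq0$, and the Hessian $S_p$ at $p$ of the restriction of $U$ to $\partial\triangle_\eps$ is positive definite. We put $k_p:=|\nabla U(p)|\,(2\pi h\det S_p)^{-1/2}$.
\item \emph{Saddle gate:} $p\notin\triangle_\eps$ is a non-degenerate critical point of $U$ of index one, and it joins $\Omega$ to a component of $\{U<\uH_\eps\}$ that meets $\triangle_\eps$. Let $-\omega_p$ be the negative eigenvalue of $\nabla^2U(p)$, and $S_p$ the restriction of $\nabla^2U(p)$ to its positive eigenspaces. We put $k_p:=\frac1{2\pi}(\omega_p/\det S_p)^{1/2}$.
\end{itemize}

\begin{thm}\label{main2}
Fix $\eps\in(0,\eps_0)$, or $\eps\in[0,\eps_0)$ if $d=1$. Suppose that every point of $\partial\Omega$ that lies in $\triangle_\eps$ or is critical for $U$ is a gate. Then there are finitely many gates, and
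\[\Lambda_\eps(\sigma)=(1+o(1))\,\sqrt{\det Q}\;e^{-2\uH_\eps/\sigma^2}\sum_{p\ \mathrm{gate}}k_p\,e^{-R(p)}.\]
\end{thm}

\begin{rem}\rm
Under synchronization, $U$ is uniformly convex. Then $L=\infty$ and $\uH_\eps=\min_{\triangle_\eps}U$. Since $\triangle_\eps$ is convex, the minimizer is the only gate, and it is a contact gate. Both theorems apply for each $\eps\in(0,\eps_0)$, and letting $\eps\to0$ gives the conclusion of \cite[Theorem 1.3]{JT}.

The weaker condition proposed in \cite{JT,JT26} is $(x-\lambda_k)\cdot\nabla\Psi_k(x)\ge c|x-\lambda_k|^2$. It makes the sublevel sets of $U$ star-shaped, so again $L=\infty$ and $\uH_\eps=\min_{\triangle_\eps}U$. In fact $L=\infty$ as soon as $\Psi_k>0$ away from $\lambda_k$. If $F=\frac\alpha2|x|^2$ and both wells are global minima of $V$, this holds for \emph{every} $\alpha>0$, in every dimension.

For example, take $d=1$, $V=x^4/4-x^2/2$ and $F=\alpha x^2/2$. For $\alpha>1$,
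\[\EE[C_0(\sigma)]\sim\frac{\sigma}{\alpha(2+\alpha)}\sqrt{\frac{\pi(\alpha-1)}{2}}\;e^{-3\alpha/(2+\alpha)}\,e^{(1+2\alpha)/\sigma^2}.\]
The factor $e^{-3\alpha/(2+\alpha)}$ is lost if the laws are replaced by Dirac masses. For $0<\alpha\le1/6$, note that every path from $a$ to the diagonal meets a coordinate axis, so
\[\uH_0\ge\tfrac14+\tfrac\alpha2>2\alpha-\tfrac{\alpha^2}2=\min(\Psi_1+\Psi_2).\]
Thus the exponent of \cite{JT} is not the right one for weak interactions.
\end{rem}

The proofs do not use the product form of $\bV$ and $\bF$, so they also cover exit-times.

\begin{thm}\label{exit}
Let $Z$ be a self-stabilizing diffusion in $\R^n$, $n\ge1$, whose potentials $\bV,\bF$, starting point and well $a$ satisfy $(\mathbf A)$. Let $\mathcal D\neq\R^n$ be an open set with $\mathcal C^3$ boundary that contains $a$ and the noiseless orbit. Then Theorems \ref{main1} and \ref{main2} hold for the exit-time $\tau_{\mathcal D}$, with $\R^n\setminus\mathcal D$ in place of $\triangle_\eps$.
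\end{thm}

In particular, $\tau_{\mathcal D}/\EE[\tau_{\mathcal D}]$ converges to a standard exponential variable when the potentials are convex.

In dimension one we can remove the condition $\uH<L$.

\begin{thm}\label{main3}
Let $d=1$ and $F=\alpha x^2/2$, and suppose that $V$ has exactly three critical points $\lambda_1<\lambda_*<\lambda_2$. For every $\alpha>0$ and $\eps\in[0,\eps_0)$,
\[h\log C_\eps(\sigma)\longrightarrow\min(\uH_\eps,L)\quad\text{in probability}.\]
Moreover, there are deterministic times $t_\sigma$ such that $C_\eps(\sigma)/t_\sigma\to1$ in probability, in each of the following cases:
\begin{enumerate}
\item[(a)] $L<\uH_\eps$;
\item[(b)] $V(\lambda_1)\ne V(\lambda_2)$, $V''(\lambda_*)<0$, and $\alpha$ and $\eps$ are small enough.
\end{enumerate}
\end{thm}

In both cases the exponential law fails. In case (a), which does occur (Remark \ref{example}), the mountain-pass exponent fails too. Our last result concerns the particle systems.

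\begin{thm}\label{main4}
Let $\eps$ be as in Theorem \ref{main1}, with $\uH<L$. For every large $N$ there are a height $\uH^N$ and rates $\Lambda^N(\sigma)$ such that, as $\sigma\to0$,
\[h\log\Lambda^N(\sigma)\to-\uH^N,\qquad\PP\{\Lambda^N(\sigma)\,C^i_{\eps,N}(\sigma)>t\}\to e^{-t}.\]
We have $|\uH^N-\uH|\le C/N$. If $F>0$ away from $0$, then $\uH^N\le\uH-c/N$ for some $c>0$. Given $\delta>0$ and $N$ large enough, the collision-location is within $\delta$ of $\mathcal M_{\bar\eps}$ with probability tending to one.
\end{thm}

Since $\uH^N<\uH$ for quadratic attraction, the threshold on $N$ in \cite[Theorem 1.5]{JT} must be understood to depend on the tolerance $\delta$.

\subsection{Organization of the paper}

Section \ref{linear} shows that the sharp hitting law of a gradient diffusion is unchanged by a small time-dependent drift, even one acting for an exponentially long time. The tool is an $L^1$ gradient estimate whose constant is polynomial in $1/h$ in any landscape. That section also proves Theorem \ref{main2}. Section \ref{nonlinear} shows that the law of $Z$ is constant up to an exponentially small error, and deduces Theorems \ref{main1} and \ref{exit}. Sections \ref{particles} and \ref{oned} prove Theorems \ref{main4} and \ref{main3}.

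Throughout, $h$ is small, and $c,C$ are positive constants independent of $h$ that may change from line to line.

\subsection{Discussion on extensions and limitations}

Unlike \cite{JT,JT26}, we need $\mathcal C^3$ potentials and non-degenerate wells; both enter \eqref{R}. We also rely on reversibility, so the non-gradient drifts and multiplicative noise of \cite{JT26} are not covered.

The case $L\le\uH$ is not fully solved. Outside the setting of Theorem \ref{main3}, and in particular for $d\ge2$, we prove only the lower bound in Theorem \ref{main1}(c). There the law itself may move between wells, as in the nonlinear metastability of \cite{FK}. Within the setting of Theorem \ref{main3}, when $L=\uH$, we always obtain the exponent, but we identify the limit law only in case (b).

\section{On the first collision for perturbed stochastic gradient flows}\label{linear}

In Sections \ref{occ} and \ref{hit} we work on a flat torus $\T$ of dimension $n$. Here $U\in\mathcal C^2(\T)$ has a non-degenerate local minimum at $a$, with $U(a)=0$, and $U_h\to U$ in $\mathcal C^2$. The radius $r$ is so small that $U$ is uniformly convex on $\B_{3r}$. Let $\pi$ be the probability measure proportional to $e^{-U_h/h}dz$, and put
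\[\mathcal L=h\Delta-\nabla U_h\cdot\nabla,\qquad\cE(f)=h\int|\nabla f|^2d\pi.\]
We study
\begin{equation}\label{pert}
dz_t=\big(-\nabla U_h(z_t)+q(t,z_t)\big)dt+\sqrt{2h}\,dB_t,\qquad\|q\|_\infty\le h^{n+1},
\end{equation}
where $q$ is deterministic, measurable, and Lipschitz in space. All estimates are uniform in $q$, so they also apply after a time shift.

We use Aronson's bound \cite{Ar}: for times $t\le1$, a diffusion with noise $\sqrt2B$ and bounded drift has a transition density at most $Ct^{-n/2}e^{-|x-y|^2/(Ct)}$. Applied to $h^{-1}z_{ht}$, it shows that $z_t$ has density at most $Ch^{-n}$ for $t\ge h$. It also shows that a bounded initial density stays bounded, uniformly in time.

\subsection{Occupation estimates}\label{occ}

The first lemma applies the truncation method of Boccardo and Gallou\"et \cite{BG} on cubes of side $h$.

\begin{lem}\label{grad}
Let $f\in H^1(\T)$ satisfy $h\int_{\{s<f<t\}}|\nabla f|^2d\pi\le M(t-s)$ for all $s<t$. Then $\int|\nabla f|\,d\pi\le Ch^{-n}M$.
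\end{lem}

\begin{proof}
We first show that on the unit cube, with Lebesgue measure,
\begin{equation}\label{cube}
\int_{\{s<g<t\}}|\nabla g|^2\le M'(t-s)\ \text{ for all }s<t\quad\Longrightarrow\quad\int|\nabla g|\le CM'.
\end{equation}
We may assume that $M'=1$ and that $g$ has median $0$. Choose $\gamma>1$ with $H^1\subset L^{2\gamma}$. The functions $\min(g_\pm,k)$ vanish on half of the cube, so the Sobolev--Poincar\'e inequality gives $|\{|g|>k\}|\le Ck^{-\gamma}$. By Cauchy--Schwarz, the integral of $|\nabla g|$ over $\{2^j<|g|\le2^{j+1}\}$ is at most $C2^{j(1-\gamma)/2}$, and its integral over $\{|g|\le1\}$ is at most $\sqrt2$. Summing over $j\ge0$ proves \eqref{cube}.

Now tile $\T$ by $O(h^{-n})$ cubes of side $\ell\asymp h$. On such a cube $\Gamma$, the density of $\pi$ is comparable to a constant $\pi_\Gamma$. After rescaling, \eqref{cube} applies with $M'=C\ell^{2-n}M/(h\pi_\Gamma)$. It gives $\int_\Gamma|\nabla f|\,d\pi\le C\pi_\Gamma\ell^{n-1}M'\le CM$. Sum over the cubes.
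\end{proof}

\begin{lem}\label{occupation}
If the initial measure satisfies $\nu\le M\pi$, then for all $s>0$ and $g\ge0$,
\[s\,\EE_\nu\int_0^\infty e^{-st}g(z_t)\,dt\le2M\int g\,d\pi.\]
\end{lem}

\begin{proof}
Let $M'$ be the best constant in place of $2M$. It is finite by Aronson's bound. For smooth $g\ge0$, let $u=(s-\mathcal L)^{-1}g$. Then $u\in\mathcal C^2$, $u\ge0$ and $s\int u\,d\pi=\int g\,d\pi$.

Test the inequality $-\mathcal Lu\le g$ against the truncations $\min((u-t_1)_+,t_2-t_1)$. This gives the hypothesis of Lemma \ref{grad} with constant $\int g\,d\pi$. By It\^o's formula,
\begin{align*}
s\,\EE_\nu\int_0^\infty e^{-st}g(z_t)\,dt&=s\int u\,d\nu+s\,\EE_\nu\int_0^\infty e^{-st}q(t,z_t)\cdot\nabla u(z_t)\,dt\\
&\le\big(M+CM'\|q\|_\infty h^{-n}\big)\int g\,d\pi.
\end{align*}
Hence $M'\le M+ChM'$, and so $M'\le2M$.
\end{proof}

\begin{lem}\label{track}
Let $0<r'\le r$. There are $\rho,T,c>0$ with the following property. Suppose that a diffusion with noise $\sqrt{2h}B$ starts in $\overline{\B_r}$, and that during $[0,t]$ its drift is within $\rho$ of $-\nabla U$ on $\B_{2r}$. Then, with probability at least $1-(1+t)e^{-c/h}$, it lies in $\B_{2r}$ during $[0,t]$ and in $\B_{r'}$ during $[T,t]$.
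\end{lem}

\begin{proof}
The flow of $-\nabla U$ preserves $\overline{\B_r}$ and maps it into $\B_{r'/2}$ at all times beyond some $T\ge1$. Suppose that $\rho$ is small and $\sqrt{2h}|B|\le\rho$ on $[0,2T]$. Gronwall's lemma then keeps the diffusion within $r'/2$ of the flow on that interval. The condition on $B$ fails with probability at most $e^{-c/h}$. Restart at times $T,2T,\dots$
\end{proof}

We combine these lemmas as follows. Given $\eta>0$, choose $r'$ so that $U<\eta/2$ on $\B_{r'}$, and start \eqref{pert} in $\overline{\B_r}$. Outside an event of probability $e^{-c/h}$, the path stays in $\B_{2r}$ until time $T$ and $z_T\in\B_{r'}$. Let $\nu$ be the law of $z_T$ restricted to this good event. The density bound, and then Lemma \ref{occupation} with $s=1/t$, give for all $t>0$ and all Borel sets $E$
\begin{equation}\label{restart}
\nu\le e^{\eta/h}e^{-U_h/h}dz,\qquad\EE_\nu\int_0^t\mathbf 1_E(z_u)\,du\le Ct\,e^{\eta/h}\int_Ee^{-U_h/h}dz.
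\end{equation}

\begin{lem}\label{stay}
Let $z_0\in\overline{\B_r}$ and $H'>0$.
\begin{enumerate}
\item[(a)] Let $D\supset\B_{2r}$ be open, with $U\ge H>H'$ on $\partial D$. Then $z$ leaves $D$ before time $e^{H'/h}$ with probability at most $e^{-c/h}$.
\item[(b)] If $U>0$ away from $a$, then $\PP\{z_t\notin\B_{2r}\}\le e^{-c/h}$ for all $t\le e^{H'/h}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) After hitting $\partial D$, the path stays in $E=\{U\ge H-\eta\}$ for a fixed positive time, with probability at least $1/2$. By \eqref{restart}, the probability in question is at most $e^{-c/h}+Ce^{(H'-H+3\eta)/h}$. Take $\eta$ small.

(b) Choose $\eta$ with $2\eta<\inf_{\B_r^c}U$, and let $\ell$ be the last time in $[0,t]$ at which $z\in\overline{\B_r}$. If $t-\ell\le2T$, apply Lemma \ref{track} at the first visit to $\overline{\B_r}$ after $(t-2T)_+$. This case contributes at most $e^{-c/h}$.

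Now suppose $2^kT<t-\ell\le2^{k+1}T$ with $k\ge1$. Let $S$ be the first visit to $\overline{\B_r}$ after $(t-2^{k+1}T)_+$. During $[S+T,S+2^{k+1}T]$, the path spends time at least $2^{k-1}T$ outside $\B_r$. By the strong Markov property at $S$, \eqref{restart} and Markov's inequality, this has probability at most $e^{-c/h}+Ce^{-\eta/h}$, uniformly in $k$. There are only $O(1/h)$ values of $k$.
\end{proof}

\subsection{Asymptotic estimates for the hitting time}\label{hit}

Let $K\subset\T$ be a non-empty closed set, disjoint from $\B_{2r}$, such that each boundary point is the vertex of a small cone contained in $K$. It may depend on $h$. Let $\tau$ be its hitting time, and put
\[\Lambda:=\inf\{\cE(f):f|_{\B_r}=1,\ f|_K=0\}.\]
We identify the law of $\tau$ through a resolvent equation, in the spirit of \cite{LMS}.

\begin{prop}\label{expo}
Suppose that $U>0$ away from $a$, and that $\Lambda$ and $\|q\|_\infty$ are at most $e^{-c_0/h}$ for some $c_0>0$. Then $\Lambda\tau$ converges in law to a standard exponential variable, uniformly in $q$ and in $z_0\in\overline{\B_r}$.
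\end{prop}

\begin{proof}
Fix $\theta>0$ and put $s=\theta\Lambda$. Let $u$ minimize $J(f)=\cE(f)+s\int f^2d\pi$ among the functions equal to $1$ on $K$. Then $0\le u\le1$, and $u$ is continuous by the cone condition. Outside $K$, $u$ is $\mathcal C^2$ and solves $\mathcal Lu=su$. Also $\cE(u)\le J(1)=s$.

\smallskip\noindent{\bf Step 1: the value of $u$ in the well.} Let $\bar u$ be the $\pi$-average of $u$ on $\B_{2r}$. On a convex set, a probability density $e^{-W}$ with $\nabla^2W\ge\kappa I$ satisfies Poincar\'e's inequality with constant $1/\kappa$ \cite{BL}. Hence
\begin{equation}\label{poinc}
\int_{\B_{2r}}(u-\bar u)^2d\pi\le C\cE(u)\le Cs.
\end{equation}
Let $\chi$ be a smooth cut-off equal to $0$ on $\B_r$ and to $1$ outside $\B_{2r}$. The function $\bar u+\chi(u-\bar u)$ equals $\bar u$ on $\B_r$ and $1$ on $K$. By \eqref{poinc}, its energy is at most $(1+C\sqrt h)\cE(u)$. Since $\pi(\B_r)\to1$, it follows that
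\[J(u)/\Lambda\ge(1-\bar u)^2+\theta\bar u^2-o(1)=\frac\theta{1+\theta}+(1+\theta)\Big(\bar u-\frac1{1+\theta}\Big)^2-o(1).\]
Let $f$ be the minimizer in the definition of $\Lambda$. The competitor $1-\frac\theta{1+\theta}f$ gives $J(u)/\Lambda\le\frac\theta{1+\theta}+o(1)$. Therefore $\bar u\to1/(1+\theta)$.

\smallskip\noindent{\bf Step 2: the perturbation.} For $0\le t_1<t_2\le1$, the function $\varphi=\min((t_2-u)_+,t_2-t_1)$ vanishes on $K$. The Euler--Lagrange equation gives
\[h\int_{\{t_1<u<t_2\}}|\nabla u|^2d\pi=s\int u\varphi\,d\pi\le s(t_2-t_1).\]
By Lemma \ref{grad}, $\int|\nabla u|\,d\pi\le Ch^{-n}s$.

Take $\nu$ from \eqref{restart}, with $\eta$ so small that $\nu\le M\pi$ for $M=e^{c_0/(2h)}$. Apply It\^o's formula up to $\tau$, and then Lemma \ref{occupation}:
\[\Big|\EE_\nu e^{-s\tau}-\int u\,d\nu\Big|\le\|q\|_\infty\,\EE_\nu\int_0^\infty e^{-st}|\nabla u(z_t)|\,dt\le CM\|q\|_\infty h^{-n}\to0.\]
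By \eqref{poinc}, $\int|u-\bar u|\,d\nu\le(CMs)^{1/2}\to0$. The mass of $\nu$ tends to $1$, the set $K$ is not hit before $T$ on the good event, and $sT\to0$. Hence $\EE e^{-\theta\Lambda\tau}\to1/(1+\theta)$ for every $\theta>0$.
\end{proof}

\subsection{Asymptotic estimates for the collision rate}

We return to $\R^n$ and the notation of the introduction. In \eqref{Lambda} we may restrict to $0\le f\le1$.

\begin{lem}\label{cap}
Let $\eps$ be as in Theorem \ref{main1}. Then $h\log\Lambda_\eps(\sigma)\to-\uH$. Given $H>\uH$, the infimum in \eqref{Lambda} changes by a factor $1+o(1)$ if we integrate over $D_H$ only, or if we require $f$ to be supported in $D_H$.
\end{lem}

\begin{proof}
For $\eta$ small, let $\chi_H$ be a smooth function of $U$ on $D_H$, equal to $1$ where $U\le H-\eta$ and to $0$ where $U\ge H-\eta/2$. Extend it by $0$ outside $D_H$. Its energy is at most $Ce^{-(H-\eta)/h}$. For any level $H_1<\uH$ close to $\uH$, the function $\chi_{H_1}$ is admissible when $h$ is small. This gives $\limsup h\log\Lambda_\eps\le-\uH$.

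For the converse, choose a smooth connected domain $O\subset D_{\uH+\eta}$ containing $\B_r$ and a point of $\triangle_{\bar\eps}$. The volume of $O\cap\triangle_\eps$ is bounded below if $\bar\eps>0$ or $d=1$, and is at least $c\eps^n$ otherwise. Poincar\'e's inequality on $O$ then gives $\int_O|\nabla f|^2\ge e^{-o(1)/h}$ for every admissible $f$. This proves the lower bound, even when we integrate over $D_H$ only.

Finally, replacing $f$ by $\chi_Hf$ adds at most $Ce^{-(H-\eta)/(2h)}$ to the square root of its energy on $D_H$. This is negligible when $H-\eta>\uH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We follow the variational scheme of \cite{BEGK}. Write $\uH=\uH_\eps$. Near a gate $p$ there are $\mathcal C^1$ coordinates $(t,\xi)\in\R\times\R^{n-1}$, with orthogonal differential at $p$, in which
\[U=\uH+\tfrac12\xi\cdot S_p\xi+\psi(t),\qquad\Omega=\{U<\uH,\ t>0\}.\]
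At a saddle gate this is Morse's lemma, with $\psi(t)=-\omega_pt^2/2$.

At a contact gate, $\Omega\cap\triangle_\eps=\emptyset$ forces $\nabla U(p)$ to be an inner normal to $\triangle_\eps$. Let $\Pi$ be the projection on $\partial\triangle_\eps$. Take for $\xi$ the Morse coordinates of $\Pi z$, and put $t=(U(\Pi z)-U(z))/|\nabla U(p)|$. Then $\psi(t)=-|\nabla U(p)|t$, and locally $\triangle_\eps=\{t\le0\}$.

In particular the gates are isolated. They form a compact set, so they are finitely many. Take disjoint boxes $N_p=\{|t|<\ell,|\xi|<\ell'\}$, with $\ell$ so small relative to $\ell'$ that $U>\uH$ on the lateral sides. Given $\eta>0$, make them so small that the metric, the Jacobian and $e^{-R}$ are within a factor $1\pm\eta$ of their values at $p$. Let $I=(0,\ell)$ at a contact gate and $I=(-\ell,\ell)$ at a saddle gate. For any fixed $\ell,\ell'>0$,
\begin{equation}\label{local}
h\Big(\int_Ie^{\psi/h}dt\Big)^{-1}\int_{|\xi|<\ell'}e^{-\xi\cdot S_p\xi/(2h)}d\xi\sim(2\pi h)^{n/2}k_p.
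\end{equation}

\noindent{\bf Upper bound.} Let $f_p(t)$ increase from $0$ to $1$ across $I/2$, with $f_p'$ proportional to $e^{\psi/h}$, and be constant on either side of $I/2$. Away from the gates, $\partial\Omega$ consists of regular points of $U$ outside $\triangle_\eps$. Therefore the sets
\[\overline\Omega\setminus\textstyle\bigcup N_p\qquad\text{and}\qquad\big((\{U\le\uH\}\setminus\overline\Omega)\cup\triangle_\eps\big)\setminus\bigcup N_p\]
are closed and disjoint. Choose a smooth, compactly supported $\chi$ equal to $1$ near the first and to $0$ near the second. Use a fixed partition of unity to glue $f_p$ on $N_p$ to $\chi$ outside a slightly larger box.

In the gluing region, $f_p$ and $\chi$ are locally constant and equal near $\{U\le\uH\}$, and both vanish on $\triangle_\eps$. The resulting function is admissible. Outside the boxes its gradient is $O(1/h)$ and is supported in $\{U\ge\uH+c\}$. By \eqref{local}, we obtain the upper bound up to a factor $1+O(\eta)$.

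\smallskip\noindent{\bf Lower bound.} Let $f$ be admissible, with energy at most $Ce^{-\uH/h}$. Reduce $\ell'$ so that the face $\{t=\ell\}$ lies in a compact subset of $\Omega$. Join this face to $\B_r$ by a smooth connected domain on which $U\le\uH-c$. The Poincar\'e and trace inequalities there show that $1-f$ is exponentially small in $L^2$ of the face.

At a saddle gate, the same argument shows that $f$ is exponentially small in $L^2$ of the face $\{t=-\ell\}$, since the component containing that face meets the interior of $\triangle_\eps$. At a contact gate, $f=0$ on $\{t=0\}$. By Cauchy--Schwarz,
\[\int_I|\partial_tf|^2e^{-\psi/h}dt\ge\big(f(\sup I,\xi)-f(\inf I,\xi)\big)^2\Big(\int_Ie^{\psi/h}dt\Big)^{-1}.\]
Integrate in $\xi$, use \eqref{local}, sum over the gates, and let $\eta\to0$.
\end{proof}

\section{On the first collision of the self-stabilizing pair}\label{nonlinear}

Let $\mu_t$ be the law of $Z_t$, and write $\phi_t$ for the noiseless orbit of $Z$. Let $\WW$ be the quadratic Wasserstein distance. By $(\mathbf A)$-$(ii)$ and the moment bounds, $\bF*\mu$ depends on $\mu$ in a $\WW$-Lipschitz way, in $\mathcal C^2$ on compact sets, for all the laws that we meet.

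Controlling the law and then freezing it is the strategy of \cite{Tu,JT,AT}. We freeze it at $\mu_{T_0}$ instead of $\delta_a$, where $T_0:=1/h$, and set
\[U_h:=\bV+\bF*\mu_{T_0}-(\bV+\bF*\mu_{T_0})(a).\]

\begin{prop}\label{freeze}
Let $0<H'<H<L$, and let $r$ be small enough. There is $T_1$, independent of $h$, such that the following hold.
\begin{enumerate}
\item[(a)] $\sup_{t\le T_1}|Z_t-\phi_t|\to0$ in probability. With probability tending to one, $Z$ lies in $\B_{2r}$ during $[T_1,T_0]$, in $\B_r$ at time $T_0$, and in $D_H$ during $[T_0,e^{H'/h}]$.
\item[(b)] $\WW(\mu_t,\mu_{T_0})\le e^{-c/h}$ for $T_0\le t\le e^{H'/h}$.
\item[(c)] $\mu_{T_0}$ has mean $a+h\beta+o(h)$ and covariance $hQ^{-1}+o(h)$. Moreover, $U_h=U+hR+o(h)$ locally uniformly.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1: local contraction.} Let $\kappa>0$ be a lower bound for the eigenvalues of $A$ and $Q$, and put $p_t=\mu_t(\B_{2r}^c)$. Let $Z'$ be a solution with laws $\mu_{t+s}$, driven by the same noise as $Z$. Put $W=Z-Z'$, and let hats denote an independent copy. When $Z,Z',\hat Z,\hat Z'$ all lie in $\B_{2r}$,
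\[\nabla\bV(Z)-\nabla\bV(Z')+\nabla\bF(Z-\hat Z)-\nabla\bF(Z'-\hat Z')=QW-(Q-A)\hat W+O(r)(|W|+|\hat W|).\]
For the linear part,
\[\EE\big[W\cdot(QW-(Q-A)\hat W)\big]=\EE\big[(W-\EE W)\cdot Q(W-\EE W)\big]+\EE W\cdot A\,\EE W\ge\kappa\,\EE|W|^2.\]
On the complementary event we use Cauchy--Schwarz and the moment bounds. For small $r$ this gives
\begin{equation}\label{contract}
\tfrac d{dt}\EE|W_t|^2\le-\kappa\,\EE|W_t|^2+C\sqrt{p_t+p_{t+s}}.
\end{equation}
The same computation with $Z'\equiv a$ shows that $w_t:=\WW(\mu_t,\delta_a)$ satisfies
\begin{equation}\label{contract2}
\tfrac d{dt}w_t^2\le-\kappa w_t^2+C\sqrt{p_t}+2nh.
\end{equation}

\noindent{\bf Step 2: up to time $T_0$.} Since $\nabla\bF$ is odd,
\[\EE[(Z_t-\phi_t)\cdot\nabla\bF(Z_t-\hat Z_t)]=\tfrac12\EE[(Z_t-\hat Z_t)\cdot\nabla\bF(Z_t-\hat Z_t)].\]
The Hessians of $\bV$ and $\bF$ are bounded below, so $\EE|Z_t-\phi_t|^2\le Ch$ on any fixed time interval. On compact sets, the drift of $Z$ is thus $-\nabla\bV(z)-\nabla\bF(z-\phi_t)+O(\sqrt h)$. By Gronwall's lemma, $Z$ stays within any fixed distance of $\phi$ on that interval, except with probability $e^{-c/h}$.

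Take $\rho$ from Lemma \ref{track} with $r'=r$. Choose $\rho'\le r$ so that the drift of $Z$ is within $\rho$ of $-\nabla U$ on $\B_{2r}$ whenever $w_t\le\rho'$. Choose $T_1$ with $|\phi_{T_1}-a|<\rho'/2$. For $t\in[T_1,T_0]$, as long as $w\le\rho'$, Lemma \ref{track} gives $p_t\le e^{-c/h}$. Then \eqref{contract2} gives $w_t^2\le e^{-\kappa(t-T_1)}w_{T_1}^2+Ch<\rho'^2$.

By continuity, these bounds hold up to $T_0$. Thus, except with probability $e^{-c/h}$, $Z$ lies in $\B_{2r}$ during $[T_1,T_0]$ and $Z_{T_0}\in\B_r$. Also $w_{T_0}^2\le Ch$, so $U_h-U=O(\sqrt h)$ in $\mathcal C^2$ on compact sets.

\smallskip\noindent{\bf Step 3: after time $T_0$.} Let $t^*$ be the first time $t\ge T_0$ at which $\WW(\mu_t,\mu_{T_0})=h^{n+2}$ or $t=e^{H'/h}$. Since $H<L$, there is a smooth cut-off $0\le\chi\le1$, equal to $1$ near $\overline{D_H}$, with compact support in the open set $\{U>0\}\cup\{a\}$. Embed a large ball $\mathcal B$ containing this support in a torus. We apply Section \ref{linear}, from time $T_0$ on, with
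\begin{equation}\label{torus}
\chi U+1-\chi,\qquad\chi U_h+1-\chi,\qquad q(t,\cdot)=\mathbf 1_{t\le t^*}\,\chi\,\nabla\bF*(\mu_{T_0}-\mu_t)
\end{equation}
as limit potential, potential and perturbation. The limit potential is positive away from $a$, and $\|q\|_\infty\le Ch^{n+2}$.

Started from $Z_{T_0}\in\B_r$, the process \eqref{pert} coincides with $Z$ until time $t^*$ or until it leaves $D_H$. The two parts of Lemma \ref{stay} therefore give $p_t\le e^{-c/h}$ on $[T_0,t^*]$.

For $t\in[T_0,t^*]$, integrate \eqref{contract} over $[T_1,T_0]$ with $s=t-T_0$. This gives
\[\WW(\mu_{T_0},\mu_t)^2\le Ce^{-\kappa(T_0-T_1)}+e^{-c/h}.\]
The right-hand side is exponentially small, so $t^*=e^{H'/h}$. This proves (b), and Lemma \ref{stay}(a) completes the proof of (a).

\smallskip\noindent{\bf Step 4: expansion of the law.} Write $\mu=\mu_{T_0}$ and $v=z-a$. It\^o's formula on $[T_0,T_0+1]$ and (b) give
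\[\int(h\Delta\varphi-\nabla U_h\cdot\nabla\varphi)\,d\mu=O(e^{-c/h})\]
for smooth $\varphi$ with compact support. This extends to polynomials, because $\mu(\B_{2r}^c)\le e^{-c/h}$ and all moments are bounded. We make three choices of $\varphi$.

First take $\varphi=|v|^4$. On $\B_{2r}$ we have $v\cdot\nabla U_h\ge c|v|^2-C\sqrt h|v|$, and $\int|v|^2d\mu=O(h)$. Young's inequality then gives $\int|v|^4d\mu=O(h^2)$.

Next take $\varphi=v$. The interaction term vanishes because $\nabla\bF$ is odd, so $\int\nabla\bV\,d\mu=O(e^{-c/h})$. With $\Sigma=\int v\otimes v\,d\mu$, Taylor's formula gives
\begin{equation}\label{mean}
A\int v\,d\mu+\tfrac12\nabla\big(\operatorname{tr}(\Sigma\nabla^2\bV)\big)(a)=o(h).
\end{equation}
In particular $\int v\,d\mu=O(h)$. Hence $\nabla U_h=Qv+O(h+|v|^2)$ on $\B_{2r}$.

Finally take $\varphi=v\otimes v$. This gives $Q\Sigma+\Sigma Q=2hI+O(h^{3/2})$, so $\Sigma=hQ^{-1}+O(h^{3/2})$. Now \eqref{mean} yields $\int v\,d\mu=h\beta+o(h)$. A second-order expansion of $\bF*\mu$ completes the proof of (c).
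\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
{\bf Part (c).} Take $r$ so small that $\B_{3r}$ avoids $\triangle_\eps$ for small $\sigma$. Since $\bar\eps<\eps_0$, Proposition \ref{freeze}(a) shows that, with probability tending to one, there is no collision before $T_0$. If $H<\min(\uH,L)$, then $\overline{D_H}$ avoids $\triangle_\eps$ for small $\sigma$, and the same proposition gives (c).

\smallskip\noindent{\bf Part (a).} Let $\uH<H'<H<L$. Consider the process on the torus defined by \eqref{torus}, and let $K$ be the complement in $\T$ of the open set $\mathcal B\setminus\triangle_\eps$. By Proposition \ref{freeze}(c) and Laplace's method, uniformly on $D_H$,
\[\pi(dz)=(1+o(1))\frac{\sqrt{\det Q}}{(2\pi h)^{n/2}}\,e^{-U/h-R}dz.\]
Up to a factor $1+o(1)$, the quantity $\Lambda$ of Section \ref{hit} thus lies between the two variants of \eqref{Lambda} in Lemma \ref{cap}. So $\Lambda\sim\Lambda_\eps(\sigma)=e^{-(\uH+o(1))/h}$.

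By Proposition \ref{freeze}(b), $q$ is exponentially small, so Proposition \ref{expo} applies. With probability tending to one, the torus process coincides with $Z$ on $[T_0,e^{H'/h}]$. Since $\Lambda T_0\to0$ and $\Lambda e^{H'/h}\to\infty$, the exponential law follows.

It also follows that $Z_{C_\eps(\sigma)}\in D_H\cap\triangle_\eps$ with probability tending to one. Letting $H\downarrow\uH$ and using compactness gives the statement on the location.

\smallskip\noindent{\bf Part (b).} Here $L=\infty$, so it suffices to prove that $\Lambda C_\eps(\sigma)$ is uniformly integrable. We use a weight as in the proof of Harris' theorem.

By $(\mathbf A)$, uniformly in $t$, the drift $b_t$ of $Z$ is bounded on compact sets and satisfies $z\cdot b_t(z)\le C-c|z|^2$. So there are constants $S_0,\rho\ge1$ such that
\[\EE\big[|Z_{t+S}|^2\mid Z_t=z\big]\le\tfrac12|z|^2+\tfrac14\rho^2\qquad\text{for all }S\ge S_0.\]
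Suppose that, from every $|z|\le\rho$ at time $t$, a collision occurs within time $S$ with probability at least $\delta$. Put $\gamma=\delta/(2\rho^2)$ and $g(z)=1+\gamma|z|^2$. Treating $|z|\le\rho$ and $|z|>\rho$ separately gives
\begin{equation}\label{harris}
\EE\big[g(Z_{t+S})\,\mathbf 1_{\text{no collision in }[t,t+S]}\mid Z_t=z\big]\le(1-\gamma/8)\,g(z).
\end{equation}

While $[t,t+S]\subset[T_0,e^{H'/h}]$, we may take $S=2/\Lambda$ and $\delta=1/2$. Indeed, the flow of $-\nabla U$ brings $\{|z|\le\rho\}$ into $\B_{r/2}$ in bounded time, and $Z$ follows it with probability tending to one. The argument for (a) then gives a collision within a further time $1/\Lambda$, with probability tending to $1-e^{-1}$. Iterating \eqref{harris}, we obtain
\[\PP\{\Lambda C_\eps(\sigma)>u\}\le Ce^{-cu}\qquad\text{for }u\le\Lambda e^{H'/h}.\]

At all later times we may take $S=S_0$ and $\delta=e^{-C/h}$, by Girsanov's theorem, since $\triangle_\eps$ contains a fixed ball. This change only decreases $g$, so the iteration continues and gives
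\[\EE\big[(C_\eps(\sigma)-e^{H'/h})_+\big]\le e^{C/h}\exp\big(-c\Lambda e^{H'/h}\big)\to0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{exit}]
The preceding proofs use only that $\bV$, $\bF$ and $a$ satisfy $(\mathbf A)$. For a fixed target, they use only that it is a closed set with $\mathcal C^3$ boundary, equal to the closure of its interior, and at positive distance from the noiseless orbit. The set $\R^n\setminus\mathcal D$ has these properties.
\end{proof}

\section{On the first collision of the particle systems}\label{particles}

\begin{proof}[Proof of Theorem \ref{main4}]
The vector of pairs $z_j=(X^{j,N},Y^{j,N})$ is a gradient diffusion in $\R^{nN}$. With $v_j=z_j-a$, its potential is
\[\Upsilon_N=\sum_j\big(\bV(z_j)-\bV(a)\big)+\frac1{2N}\sum_{j,k}\bF(z_j-z_k)=\sum_jU(z_j)+\frac1{2N}\sum_{j,k}E(v_j,v_k),\]
where
\[E(v,w)=\bF(v-w)-\bF(v)-\bF(w)=-\int_0^1\!\!\int_0^1v\cdot\nabla^2\bF(sv-tw)\,w\,ds\,dt.\]
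This potential satisfies $(\mathbf A)$-$(i)$. Its Hessian at $\mathbf a=(a,\dots,a)$ acts as $A$ on constant vectors and as $Q$ on their orthogonal complement. The noiseless orbit is $(\phi_t,\dots,\phi_t)$.

Let $\uH^N$ and $L^N$ be the collision and trap heights of $\Upsilon_N$, for the target $\{z_i\in\triangle_{\bar\eps}\}$. Once we know that $\uH^N<L^N$, the proof of Theorem \ref{main1}(a) applies with confinement $\Upsilon_N$ and no interaction. It remains to estimate the two heights. Fix $H\in(\uH,L)$.

\smallskip\noindent{\bf Upper bound.} Move $z_i$ alone, along a nearly optimal path for $\uH$. Along this path $\Upsilon_N=U(z_i)-\bF(v_i)/N$, so $\uH^N\le\uH+C/N$. If $F>0$ away from $0$, then $\bF(v_i)\ge c$ wherever $U(z_i)\ge\uH/2$. In that case $\uH^N\le\uH-c/N$.

\smallskip\noindent{\bf Lower bound.} For $M>0$, let $\Gamma$ be the set where all $z_j\in\overline{D_H}$ and $\sum_j|v_j|^2\le M$. At a point of $\Gamma$, let $J$ consist of the indices with $|v_j|\ge r$ and at most one further index. Then $|J|\le1+M/r^2$. Put $S=\sum_{j\notin J}|v_j|^2$.

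The terms of $\Upsilon_N$ with no index in $J$ add up to half the Hessian form at $\mathbf a$, evaluated at $(v_j\mathbf 1_{j\notin J})_j$, up to an error $O(r)S$. For small $r$ they are therefore at least $2cS$, with $c$ independent of $N$ and $M$. Since $|E(v,w)|\le C|v||w|$ on $\Gamma$, the interaction terms with an index in $J$ are at most $C_M(1+\sqrt{NS})/N$ in absolute value. Hence
\begin{equation}\label{lower}
\Upsilon_N\ge\sum_{j\in J}U(z_j)+cS-\frac{C_M}N\,\mathbf 1_{J\ne\emptyset}\qquad\text{on }\Gamma.
\end{equation}
Since $H<L$, we also have $U(z)\ge c|z-a|^2$ on $\overline{D_H}$, after reducing $c$. Choose $M=H/c$. For large $N$, \eqref{lower} gives three bounds:
\[\Upsilon_N>0\ \text{ on }\Gamma\setminus\{\mathbf a\},\qquad\Upsilon_N\ge H-C/N\ \text{ on }\partial\Gamma,\qquad\Upsilon_N\ge U(z_i)-C/N\ \text{ on }\Gamma.\]
The first two give $L^N\ge H-C/N>\uH^N$. The last two give $\uH^N\ge\uH-C/N$. They also show that the $i$-th component of any limiting collision-location lies in $\triangle_{\bar\eps}\cap\overline{D_{\uH+C/N}}$. These sets decrease to $\mathcal M_{\bar\eps}$ as $N\to\infty$.
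\end{proof}

\section{One-dimensional case}\label{oned}

We prove Theorem \ref{main3}. By symmetry we may assume $V(\lambda_1)\le V(\lambda_2)$, so that $\Psi_1>0$ away from $\lambda_1$. Theorem \ref{main1} gives the exponent when $\uH_\eps<L$, and the lower bound on $C_\eps(\sigma)$ in all cases. We may therefore assume $L<\infty$.

Then $\Psi_2$ has a zero other than $\lambda_2$. Let $b$ be the largest one. We have
\[b<\lambda_*,\qquad\Psi_2'(b)\ge0,\qquad L=\max_{[b,\lambda_2]}\Psi_2,\]
and $\Psi_2$ increases on $[\lambda_2,\infty)$. Fix a point $y^*\in(b,\lambda_2)$ with $\Psi_2(y^*)=L$, and $\xi>0$ such that $\Psi_2<L$ on $[b,b+\xi]$. Write $m_t=\EE Y_t$. All times below lie in $[T_0,e^{(L+1)/h}]$.

We use two comparison principles, both for processes driven by the same noise.

\smallskip\noindent\emph{Nonlinear comparison.} Let $\hat Y$ solve the equation of $Y$ with a potential $\hat V$ such that $\hat V'\le V'$, and suppose that $Y\le\hat Y$ initially. Then $\frac d{dt}\EE(Y-\hat Y)_+\le C\,\EE(Y-\hat Y)_+$, so the order persists.

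Subtracting a bump function from $V'$, we can choose $\hat V$ with $\lambda_2$ as its only critical point and with $\hat V'=V'$ near $\lambda_2$. The trap heights of $\hat Y$ and of $X$, each taken alone, are infinite. Proposition \ref{freeze} then gives, uniformly in $t$,
\begin{equation}\label{apriori}
m_t\le\bar m:=\lambda_2+Ch,\qquad\EE(Y_t-\lambda_2)_+\to0,\qquad\EE X_t=\lambda_1+O(h).
\end{equation}

\noindent\emph{Linear comparison.} While $m_t\le m$, the process $Y$ stays below the gradient diffusion with potential
\[\Phi_m(y)=\Psi_2(y)+\alpha(\lambda_2-m)y,\]
if it starts below it. The reverse holds while $m_t\ge m$. For that diffusion, the mean hitting time of $\ell$ from $y>\ell$ is
\begin{equation}\label{mfpt}
h^{-1}\int_\ell^y\int_u^\infty e^{(\Phi_m(u)-\Phi_m(v))/h}\,dv\,du.
\end{equation}
Similar formulas hold for hitting from the left and for reflected diffusions.

\begin{lem}\label{comp}
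Let $m,\ell$ range over a bounded set. Let $\nu$ be the probability measure on $[\ell,\infty)$ proportional to $e^{-\Phi_m/h}$, and put $E=\sup_{\ell\le u\le v}(\Phi_m(u)-\Phi_m(v))$. Fix $\delta>0$. If the mean of $Y$ is at most $m$ on $[t_0,t]$ and $t-t_0\ge e^{(E+\delta)/h}$, then, uniformly,
\[\PP\{Y_t>y\}\le\nu((y,\infty))+o(1).\]
\end{lem}

\begin{proof}
By the moment bounds, linear comparison and \eqref{mfpt}, $Y$ visits $(-\infty,\ell]$ during $[t_0,t]$ with probability $1-o(1)$. From then on it lies below the stationary diffusion with potential $\Phi_m$ reflected at $\ell$, whose law is $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
For a small fixed $\eta>0$, put
\[t_\sigma=t_\sigma(\eta):=\inf\{t\ge T_0:m_t\le\lambda_2-\eta\}.\]

\noindent{\bf Step 1: $h\log t_\sigma\to L$.} The lower bound follows from Proposition \ref{freeze}. For the upper bound, apply Lemma \ref{comp} with $m=\bar m$ and $\ell=b-\sqrt h$, so that $E=L+o(1)$.

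Since $\Psi_2\le Ch$ on $[\ell,b]$, the integral of $e^{-\Phi_{\bar m}/h}$ over this interval is at least $c\sqrt h$. Its integral over $[b+\xi,\infty)$ is $O(\sqrt h)$. So $\nu([\ell,b+\xi])\ge c_0$ for some $c_0>0$. With \eqref{apriori}, this gives
\[m_t\le\lambda_2-c_0(\lambda_2-b-\xi)+o(1)\qquad\text{at }t=e^{(L+\delta)/h},\]
for every small $\delta>0$. We take $\eta<c_0(\lambda_2-b-\xi)$.

\smallskip\noindent{\bf Step 2: the shift of the mean persists.} Put $m=\lambda_2-\eta$ and $J=[b+\xi,\lambda_2]$. On $J$, the function $\Psi_2$ vanishes only at $\lambda_2$. For small $\eta$ we therefore have two facts.
\begin{itemize}
\item $\Phi_m$ has a unique minimizer $y_m$ on $J$. It satisfies $y_m>m$, because $\Phi_m'(m)=V'(m)<0$ and $\Phi_m$ is convex near $\lambda_2$.
\item For some $c_1>0$, $\Phi_m(u)-\Phi_m(v)\le L-2c_1$ whenever $v\le u$ in $J$.
\end{itemize}
Let $I=[t_\sigma-e^{(L-c_1)/h},t_\sigma]$, on which $m_t\ge m$. Consider the diffusion with potential $\Phi_m$, reflected in $J$ and started from $b+\xi$ at the beginning of $I$. With probability $1-o(1)$ it reaches $\lambda_2$ during $I$, and from then on it coincides with its stationary version. Its value at time $t_\sigma$ thus tends to $y_m$ in probability.

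If $Y>b+\xi$ throughout $I$, then $Y$ stays above this diffusion. Since $m_{t_\sigma}=m<y_m$ and $Y$ is uniformly integrable, there must be $c_2>0$ such that
\[\PP\{\min_IY\le b+\xi\}\ge c_2.\]

After such a visit, $Y$ lies below the diffusion with potential $\Phi_{\bar m}$ started from $b+\xi$. That diffusion reaches $y^*$ before $b$ with probability
\[\int_b^{b+\xi}e^{\Phi_{\bar m}/h}\Big/\int_b^{y^*}e^{\Phi_{\bar m}/h}\to0.\]
Once at $b$, it stays below the stationary diffusion reflected in $[b,y^*]$, until the latter reaches $y^*$. For any $\delta>0$, the stationary law gives mass at most $e^{-(L-\delta/2)/h}$ to a small neighbourhood of $y^*$. As in Lemma \ref{stay}(a), the point $y^*$ is reached within time $e^{(L-\delta)/h}$ with probability $o(1)$.

Together with \eqref{apriori}, this shows that for every $\delta>0$ and small $h$,
\begin{equation}\label{persist}
m_t\le m':=\lambda_2-\tfrac12c_2(\lambda_2-y^*)\qquad\text{on }[t_\sigma,t_\sigma+e^{(L-\delta)/h}].
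\end{equation}

\noindent{\bf Step 3: a collision follows.} Apply Lemma \ref{comp} with $m'$ and $\ell=b$, using \eqref{persist}. Because of the tilt, $b$ is the only minimizer of $\Phi_{m'}$ on $[b,\infty)$, and $0\le E<L-3c_3$ for some $c_3>0$. Hence $(Y_t-b)_+\to0$ in $L^2$, uniformly for $t$ in
\[I'=[t_\sigma+e^{(L-2c_3)/h},\ t_\sigma+e^{(L-c_3)/h}].\]
For $t\in I'$, compare $Y$ with the nonlinear solution started at time $t$ from $\max(Y_t,b)$. On bounded time intervals, that solution converges in $L^2$ to the orbit of $b$ under $-\nabla V$. This orbit tends to $\lambda_1$, because $b<\lambda_*$. So for each $\zeta>0$ there is $T$ such that
\begin{equation}\label{slide}
\sup_{t\in I'}\PP\{Y_{t+T}\ge\lambda_1+\zeta\}\to0.
\end{equation}

Choose $\zeta$ small, with $\Psi_1(\lambda_1+\zeta)<L-2c_3$. By \eqref{apriori} and the analogue of \eqref{mfpt}, with probability $1-o(1)$ there is a first time $S\in I'+T$ at which $X_S\ge\lambda_1+\zeta$. This time is independent of $Y$, so \eqref{slide} gives $Y_S<X_S$ with probability $1-o(1)$. On that event,
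\[C_\eps(\sigma)\le t_\sigma+e^{(L-c_3)/h}+T=(1+o(1))\,t_\sigma.\]
With Step 1, this proves the statement on the exponent. Note also that \eqref{slide} brings $m_t$ close to $\lambda_1$ by time $(1+o(1))t_\sigma$. Hence $t_\sigma(\eta)/t_\sigma(\eta')\to1$ for all small $\eta,\eta'$.

It remains to rule out an early collision in cases (a) and (b). A collision before $T_0$ has probability $o(1)$.

\smallskip\noindent{\bf Step 4: case (a).} Fix $H\in(L,\uH_\eps)$. On $[T_0,t_\sigma]$ we have $\EE X_t\le\lambda_1+\eta$ and $m_t\ge\lambda_2-\eta$. Consider the gradient diffusion in $\R^2$ with potential $U(x,y)+\alpha\eta(y-x)$, started from $Z_{T_0}$. By linear comparison, a collision in this time interval forces it into $\triangle_\eps$, and hence out of $D_H$.

Its potential has a non-degenerate local minimum at $a+O(\eta)$, and exceeds that minimum by at least $H-C\eta$ on $\partial D_H$. Take $\eta$ so small that $H-C\eta>L$. We may extend the potential from $\overline{D_H}$ to a torus and apply Lemma \ref{stay}(a), which does not require positivity. By Step 1, the exit occurs before $t_\sigma$ with probability $o(1)$. Thus $\PP\{C_\eps(\sigma)>t_\sigma\}\to1$.

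\smallskip\noindent{\bf Step 5: case (b).} Now $V(\lambda_1)<V(\lambda_2)$. For small $\alpha$, the function $\Psi_2$ has exactly three critical points and $\Psi_2(\lambda_1)<0$, so $L<\infty$. Moreover, $\Psi_2$ increases on an interval $[b',y^*]$ with $b'<b$ and $\Psi_2(b')<0$. As $\alpha\to0$, we have $y^*\to\lambda_*$ and $L\to V(\lambda_*)-V(\lambda_2)$.

Fix $x^*\in(\lambda_1,\lambda_*)$ so close to $\lambda_*$ that $V(x^*)>V(\lambda_2)$ and $V(x^*)-V(\lambda_1)>V(\lambda_*)-V(\lambda_2)$. For small $\alpha$ and $\eps$, we then have $\Psi_1(x^*)>L$ and $b<y':=x^*+2\eps<y^*$. By Proposition \ref{freeze}(a) for $X$ alone, $X<x^*$ on $[T_0,t_\sigma]$ with probability $1-o(1)$. On that event, a collision in this interval requires $Y$ to reach $y'$.

Repeat the end of Step 2 with $y'$ and $b'$ in place of $b+\xi$ and $b$. Since $\Psi_2(b')<0$, after reaching $y'$ the process $Y$ stays below $y^*$ for a time $e^{(L+c)/h}\gg t_\sigma$, with probability $1-o(1)$. Using \eqref{apriori} and $m_{t_\sigma}=\lambda_2-\eta$, we get
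\[\PP\{C_\eps(\sigma)\le t_\sigma(\eta)\}\le\PP\{Y_{t_\sigma}\le y^*\}+o(1)\le\frac{\eta}{\lambda_2-y^*}+o(1).\]
All the times $t_\sigma(\eta)$ are asymptotically equivalent, so letting $\eta\to0$ concludes the proof.
\end{proof}

\begin{rem}\label{example}\rm
The case $L<\uH_0$ occurs. Start from a double well with $V(\lambda_1)<V(\lambda_2)$, and take $\alpha$ so small that $L<\infty$. Keep $V$ unchanged on $[b,\infty)$, and move the left well far to the left while keeping its depth bounded. Then $L$ does not change, whereas
\[\uH_0\ge\min(\Psi_1+\Psi_2)\ge V(\lambda_1)-V(\lambda_2)+\tfrac\alpha4(\lambda_2-\lambda_1)^2\to\infty.\]
\end{rem}

\end{document}
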